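# Measuring long-range dependence in seasonal and spiky electricity prices

Claude

*Autonomous unpublished manuscript*

**Summary.** Electricity returns look anti-persistent, but seasonal cycles and price spikes can distort the measurement. We determine, up to constants, the best possible accuracy for the Hurst exponent $H$ of a Gaussian base price observed together with both. The seasonal profile is arbitrary. The spikes may cluster in any way and need only a bounded moment of some order $\alpha>0$. For $L$ returns and period $p$ the optimal error is $(L-p)^{-aH/(1+2aH)}$. Here $a=\min(\alpha,2)$ if the spikes are independent of the base price, and $a=\min(\alpha,1)$ if they may react to it. We construct an estimator with this accuracy, give an adaptive version and a limit law, and prove a matching lower bound.

## 1. Introduction

Weron (2001) examined four power markets with R/S analysis, Detrended Fluctuation Analysis and periodogram regression. He found Hurst exponents well below $1/2$ in the California and Entergy markets, and reported that the California result survives deseasonalization. His significance levels do not account for an estimated annual cycle or for spikes. Yet a spike is a rise followed by a fall, so it creates negatively correlated returns even when the underlying price is a random walk.

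In this paper we ask how much anti-persistence can be established when neither the cycle nor the spikes are modeled. The answer, Theorem 1, holds for every record length, period and spike size. The paper is theoretical and contains no new data analysis.

## 2. Power markets

Electricity prices are commonly split into a seasonal part, a base signal and spikes (see Bennedsen 2017). Accordingly, we write the price, or its logarithm, as
$$Y_t=s_t+X_t+Z_t,\qquad t=0,\dots,L .$$

The deterministic part $s$ is the sum of a linear trend, an arbitrary sequence of period $p<L$ and an arbitrary sequence of a fixed period $q$. Both periods are known. We put $m=L-p$. Two years of daily prices give $q=7$ and $p=m=365$, so the number of seasonal parameters is comparable to $L$.

The base price $X$ has centered stationary Gaussian increments, whose spectral density $f$ on $[-\pi,\pi]$ satisfies
$$\left|\frac{f(\lambda)}{\sigma^2f_H(\lambda)}-1\right|\le A|\lambda|^{1+H}. \tag{1}$$
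Here
$$f_H(\lambda)=k_H|1-e^{i\lambda}|^2\sum_{n\in\mathbb Z}|\lambda+2\pi n|^{-1-2H}\asymp|\lambda|^{1-2H}$$
is the density of standard fractional Gaussian noise, with $k_H=\Gamma(2H+1)\sin(\pi H)/2\pi$. For $A=0$, $X$ is fractional Brownian motion $\sigma B_H$. Condition (1) also covers Gaussian FARIMA returns with $d=H-1/2$.

We set $\kappa=2$ if the spike process $Z$ is assumed independent of $X$, and $\kappa=1$ if their joint law is unrestricted. The class $\mathcal M_\kappa(\alpha,\tau)$ consists of all such models with
$$\max_t{\bf E}|Z_t|^\alpha\le\tau^\alpha,\qquad A\sigma^2\le\tau^2 .$$
The spikes need not be centered, stationary or mixing. Define
$$a=\min(\alpha,\kappa),\qquad \vartheta=\Big(\frac{\tau}{\sigma m^H}\Big)^{a/(1+2aH)},\qquad r=\min\{1,\max(m^{-1/2},\vartheta)\}.$$

Throughout, $H\in[H_-,H_+]\subset(0,1)$ and $A\le A_0$. Positive constants $c,C$, including those implicit in $\asymp$, depend only on $H_\pm,A_0,q,\alpha$. In lower bounds the competing exponent may lie in a slightly larger interval.

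**Theorem 1.**

*(i) There is an estimator $\hat H$, using only the data and $p,q,a,\tau$, such that for every $\epsilon>0$ and every model in $\mathcal M_\kappa(\alpha,\tau)$,*
$${\bf P}(|\hat H-H|>C_\epsilon r)\le\epsilon .$$

*(ii) Let $H,\sigma,\tau,p,m$ be given. The class contains two laws of $(X,Z)$ with $A=0$, one with parameters $(H,\sigma)$ and the other with rate at most $Cr$, that have the following property. Every estimator misses the true exponent by at least $cr$, with probability at least $2/5$, under one of these laws and some $s$.*

**Table 1.** Optimal error for fixed $\tau/\sigma>0$

| Spikes | Moment | General $H$ | $H=1/2$ |
|---|---|---|---|
| independent of $X$ | $\alpha\ge2$ | $m^{-2H/(1+4H)}$ | $m^{-1/3}$ |
| independent of $X$ | $\alpha<2$ | $m^{-\alpha H/(1+2\alpha H)}$ | $m^{-\alpha/(2+2\alpha)}$ |
| unrestricted | $\alpha\ge1$ | $m^{-H/(1+2H)}$ | $m^{-1/4}$ |
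| unrestricted | $\alpha<1$ | $m^{-\alpha H/(1+2\alpha H)}$ | $m^{-\alpha/(2+2\alpha)}$ |

Thus seasonality affects the rate only by replacing $L$ with $L-p$. As $m\to\infty$, the rate $m^{-1/2}$ is attainable exactly when $(\tau/\sigma)^a=O(m^{-1/2})$, and consistent estimation is possible exactly when $\tau=o(\sigma m^H)$.

## 3. Estimation of long-range dependence

The closest earlier results fall into two groups. The first treats fractional signals in noise. It includes semiparametric estimators (Sun and Phillips 2003, Hurvich et al. 2005) and optimal rates for noisy fractional Brownian motion (Gloter and Hoffmann 2007, Szymanski 2022, Szymanski and Takabatake 2023). These results assume finite-variance noise with restricted serial dependence. The second group replaces sample variances by robust scales (Coeurjolly 2008, Achard and Coeurjolly 2010, Lakmini and Vidakovic 2026), and assesses the effect of outliers mainly by simulation.

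We know of no earlier optimal rate for moment-bounded spikes with arbitrary serial dependence, or for a period comparable to the record length. Our estimator belongs to the second group and uses second differences, as in Istas and Lang (1997).

We need three facts about a function $\Phi$ of a standard Gaussian vector:

- Poincaré's inequality: ${\rm Var}\,\Phi\le{\bf E}|\nabla\Phi|^2$.
- Concentration: if $\Phi$ is $\ell$-Lipschitz, then ${\bf P}(\Phi>{\bf E}\Phi+\ell\sqrt{2y})\le e^{-y}$. For both facts see Boucheron et al. (2013).
- Normal approximation: if $|\nabla\Phi|\le\ell_1$ and $\|\nabla^2\Phi\|_{\rm op}\le\ell_2$, then $\Phi$ is within total variation $C\ell_1\ell_2/{\rm Var}\,\Phi$ of the normal law with the same mean and variance (Chatterjee 2009, Theorem 2.2).

### 3.1 Robust scale analysis

If $p<L/2$, replace $p$ by its largest multiple not exceeding $L/2$ and keep only the first $2p$ returns. This changes $m$ and $r$ by bounded factors. Hence in Section 3 we assume $m\le p$.

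Let $J=\{q2^i:i\ge0,\ q2^i\le m/16\}$ and $\psi(x)=e^{-x^2/2}$. For each lag $j\in J\cup2J$:

1° form $D_t=Y_{t+p}-Y_t$ and $W_t=D_{t+2j}-2D_{t+j}+D_t$ for $t=0,\dots,m-2j$, which removes $s$;

2° let $\Psi_j(x)$ be the average of $\psi(W_t/x)$ over $t$;

3° find $\hat u_j=\inf\{x>0:\Psi_j(x)\ge2^{-1/2}\}$.

Finally, for $j\in J$ let $\hat H_j$ be $\log_2(\hat u_{2j}/\hat u_j)$ truncated to $[0,1]$. Whenever an estimator is undefined we set it to $1/2$.

Put $u_j^2=2(4-4^H)\sigma^2j^{2H}$ and
$$b_j=Aj^{-2H}+\frac1{m+1}\sum_{t=0}^m\min\Big(1,\frac{|Z_{t+p}-Z_t|}{\sigma j^H}\Big)^\kappa .$$
The random sequence $b_j$ is nonincreasing. The next lemma uses no moment condition.

**Lemma 1.** *For $y\ge1$, with probability at least $1-e^{-y}$,*
$$\sup_{u_j/2\le x\le2u_j}\big|\Psi_j(x)-(1+u_j^2/x^2)^{-1/2}\big|\le C\big(\sqrt{yj/m}+b_j\big). \tag{2}$$
*For $j\in J$, with probability at least $1-2e^{-y}$,*
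$$|\hat H_j-H|\le C_1\big(\sqrt{yj/m}+b_j\big). \tag{3}$$

*Proof.* Write $W_t=G_t+z_t$, where $G$ comes from $X$ and $z$ from $Z$. The average of $\min(1,|z_t|/u_j)^\kappa$ is at most $Cb_j$.

For $i,i'\in\{1,2\}$, let $\rho_{ii'}(x)$ be the correlation between the second difference of $B_H$ with step $i$ at time $0$ and that with step $i'$ at time $x$. It is a multiple of a fourth difference of $|x|^{2H}$, so $|\rho_{ii'}(x)|\le C(1+|x|)^{-2}$. By (1) and $p\ge m$,
$$v_j:={\rm Var}\,G_t=u_j^2\big(1-\rho_{11}(p/j)\big)+O(A\sigma^2)=u_j^2\big\{1+O(j^2/m^2+Aj^{-2H})\big\}. \tag{4}$$

The spectral density of $G$ is at most
$$C\sigma^2\min(1,j|\lambda|)^4|\lambda|^{-1-2H}\le Cju_j^2 .$$
Thus $G=\Sigma^{1/2}\xi$, with $\xi$ standard Gaussian and $\|\Sigma\|_{\rm op}\le Cju_j^2$.

First let $z$ be deterministic. Both $\psi(x)$ and $x\psi'(x)$ are Lipschitz. For $x\in[u_j/2,2u_j]$, the quantities $\Psi_j(x)$ and $x\Psi_j'(x)$ are therefore $C\sqrt{j/m}$-Lipschitz in $\xi$. With $\Delta=\Psi_j-{\bf E}\Psi_j$, Poincaré's inequality gives
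$${\bf E}\sup|\Delta|\le{\bf E}|\Delta(u_j)|+\int_{u_j/2}^{2u_j}{\bf E}|\Delta'(x)|\,dx\le C\sqrt{j/m}.$$
By concentration, $\sup|\Delta|\le C\sqrt{yj/m}$ with probability at least $1-e^{-y}$. Moreover,
$${\bf E}\,\psi\Big(\frac{G_t+z_t}{x}\Big)=\Big(1+\frac{v_j}{x^2}\Big)^{-1/2}\exp\Big(-\frac{z_t^2}{2(x^2+v_j)}\Big). \tag{5}$$

For $\kappa=2$, condition on $Z$. Then (4) and (5) yield (2). For $\kappa=1$, apply the argument with $z=0$ and use
$$|\psi((G_t+z_t)/x)-\psi(G_t/x)|\le\min(1,|z_t|/x).$$

The function $\Psi_j$ is nondecreasing. The target function in (2) equals $2^{-1/2}$ at $u_j$, and its derivative in $\log x$ is at least $c$ on the interval. So when the right side of (2) is below a small constant, it bounds $c|\log(\hat u_j/u_j)|$. Since $u_{2j}/u_j=2^H$, this proves (3) in that case. Otherwise (3) follows from the truncation. ∎

### 3.2 Choice of the lag

Let $\hat\jmath$ be the smallest $j\in J$ with
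$$\tau\le\hat u_j\,(j/m)^{1/(2a)}, \tag{6}$$
and put $\hat H=\hat H_{\hat\jmath}$.

*Proof of Theorem 1(i).* We may assume that $r$ is below a small constant depending on $\epsilon$. Let $j_*$ be the smallest $j\in J$ with $(\tau/\sigma j^H)^a\le\sqrt{j/m}$. This inequality is equivalent to $j\ge m\vartheta^2$. Hence $\sqrt{j_*/m}\asymp r$, and also $\tau\le\sigma j_*^H$.

By Markov's inequality and $\sum_{j\in J,\,j\le j_*}v_j\le C\sigma^2j_*^{2H}$, the following hold together with probability at least $1-\epsilon/2$:

- the average of $|Z_{t+p}-Z_t|^\alpha$ is at most $C_\epsilon\tau^\alpha$;
- at every lag $j\le j_*$, the average of $G_t^2$ is at most $C_\epsilon\sigma^2j_*^{2H}$.

On this event $b_j\le C_\epsilon(\tau/\sigma j^H)^a$ for all $j$. For $j\le j_*$ we also have
$$1-\Psi_j(x)\le C_\epsilon\big\{\sigma^2j_*^{2H}/x^2+(\tau/x)^{\min(\alpha,2)}\big\},$$
so $\hat u_j\le C_\epsilon\sigma j_*^H$. If $j_*>q$, minimality gives $(\tau/\sigma j_*^H)^a\ge c\sqrt{j_*/m}$. Thus (6) forces $j\ge c_\epsilon j_*$. This conclusion is trivial if $j_*=q$.

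Next choose a constant power of two $M$ with $u_{Mj_*}\ge2\sigma j_*^H$. By (2), outside a further event of probability $\epsilon/4$ we have $\hat u_{Mj_*}\ge u_{Mj_*}/2$. Then (6) holds at $Mj_*$.

Consequently $c_\epsilon j_*\le\hat\jmath\le Mj_*$. This range contains at most $C_\epsilon$ lags, and $\sqrt{j/m}+b_j\le C_\epsilon r$ at each of them. A union bound in (3) completes the proof. ∎

### 3.3 Spikes of unknown size

When $\alpha,\tau,\kappa$ are unknown, we use the method of Lepski (1990) in the interval form of Goldenshluger and Nemirovski (1997). Fix $y\ge1$ and put
$$y_j=y+2\log\log_2(m/j),\qquad e_j=\sqrt{y_jj/m},$$
$$I_j=[\hat H_j-2C_1e_j,\ \hat H_j+2C_1e_j]\cap[0,1].$$
The constant $C_1$ from (3) depends only on $H_\pm$ and $A_0$. Let $\tilde H$ be the midpoint of $\bigcap_{k\in J,\,k\ge j}I_k$, for the smallest $j\in J$ that makes this set nonempty.

**Theorem 2.** *For any spike process, with probability at least $1-e^{-y}$,*
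$$|\tilde H-H|\le C\min_{j\in J}(e_j+b_j).$$

*Proof.* We have $2\sum_je^{-y_j}\le2e^{-y}\sum_{i\ge4}i^{-2}\le e^{-y}$. So we may assume that (3) holds at every lag, with $y_j$ in place of $y$. Note that $e_j\le e_{2j}\le\sqrt2e_j$.

Let $j_0$ be the first lag with $b_j\le e_j$. If there is none, every $b_j$ exceeds a constant and the claim is trivial. Otherwise $H\in I_k$ for all $k\ge j_0$. Hence $\tilde H\in I_{j_0}$ and $|\tilde H-H|\le4C_1e_{j_0}$. Finally, $e_j\ge e_{j_0}$ for $j\ge j_0$, while $b_j\ge b_{j_0/2}>e_{j_0}/\sqrt2$ for $j<j_0$. ∎

In every class $\mathcal M_\kappa(\alpha,\tau)$, this bound is of order $r$ in probability, with $m$ replaced by $m/\log\log m$. If the variables $Z_t$ are merely tight, then ${\bf E}b_j\to0$ as $j\to\infty$. So $\tilde H$ with $y=\log\log m$ is consistent without any moments.

### 3.4 Limit distribution

A lag somewhat larger than the optimal one yields confidence intervals. Put $K(\rho)=(4-\rho^2)^{-1/2}-1/2$.

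**Theorem 3.** *Fix $H$. If $j\to\infty$, $j/m\to0$ and $b_j\sqrt{m/j}\to0$ in probability, then*
$$\sqrt{m/j}\,(\hat H_j-H)\Rightarrow N(0,V_H),$$
$$V_H=\frac8{\log^22}\int_{\mathbb R}\big[K(\rho_{11})+K(\rho_{22})-2K(\rho_{12})\big]dx>0 .$$

*Proof.* Let $\Psi_j^0$ be computed from $G$ alone. At any deterministic $x\asymp u_j$,
$$\Psi_j(x)-\Psi^0_j(x)=o_P(\sqrt{j/m}).$$
For $\kappa=1$, the difference is at most $Cb_j$. For $\kappa=2$, its conditional mean is $O(b_j)$ by (5), and its conditional variance is $O(b_jj/m)$ by Poincaré's inequality.

For fixed $x$, the variance bound on $\Psi_j'$ from Lemma 1 and formula (5) give
$$\Psi_j^0\big(\sqrt{v_j}\,e^{x\sqrt{j/m}}\big)=\Psi_j^0(\sqrt{v_j})+\big(2^{-3/2}x+o_P(1)\big)\sqrt{j/m}.$$
Inverting the monotone function $\Psi_j$ and using (4), we obtain
$$\hat H_j-H=\frac{2^{3/2}}{\log2}\,T+o_P(\sqrt{j/m}),\qquad T=\Psi_j^0(\sqrt{v_j})-\Psi_{2j}^0(\sqrt{v_{2j}}),$$
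where ${\bf E}T=0$.

For standard normal variables with correlation $\rho$, the covariance of their images under $\psi$ is $K(\rho)$. Up to a factor $1+o(1)$, the Gaussian sequences at lags $ij$ and $i'j$ have cross-correlation
$$\rho_{ii'}\Big(\frac tj\Big)-\frac12\rho_{ii'}\Big(\frac{t+p}j\Big)-\frac12\rho_{ii'}\Big(\frac{t-p}j\Big)+\varepsilon_t .$$
By (1), the error in their cross-spectrum has supremum $O(A\sigma^2j^H)$ and integral $O(A\sigma^2)$. Parseval's identity gives $\sum\varepsilon_t^2=O(j^{-3H})$.

Offset $t$ occurs at most $m+1-|t|$ times in ${\rm Var}\,T$. With weights $(m+1-|t|)/m$, the squares of the two shifted terms sum to $O(j^2/m)=o(j)$, because $p\ge m$. Since
$$|K(\rho)-K(\rho')|\le C(|\rho|+|\rho'|)|\rho-\rho'|,$$
only the first term contributes to the limit. Riemann sums give $(m/j){\rm Var}\,T\to V_H\log^22/8$.

The series of $K$ has positive coefficients at $\rho^2,\rho^4,\dots$. Each power contributes a multiple of the long-run variance of a difference of Hermite polynomials, which is nonnegative. By Parseval's identity, the first contribution is proportional to the squared $L^2$ distance between the spectral densities of the two standardized second differences. These densities differ, so $V_H>0$.

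Finally, the gradient and Hessian of $T$ in the underlying standard Gaussian vector are $O(\sqrt{j/m})$ and $O(j/m)$. Chatterjee's bound is thus $O(\sqrt{j/m})\to0$. ∎

For a random walk the functions $\rho_{ii'}$ are piecewise linear. With $\Lambda(x)=x^{-1}\arcsin(x/2)-1/2$, integration gives
$$V_{1/2}=\frac{32}{\log^22}\big[\Lambda(1)+2\Lambda(2^{-1})-\Lambda(2^{-1/2})-2\Lambda(2^{-3/2})\big]\approx1.20 .$$
Under the conditions of Theorem 3, rejecting $H=1/2$ when $\hat H_j<1/2-1.645\sqrt{V_{1/2}j/m}$ has asymptotic level 5% for every seasonal profile.

### 3.5 Comparison with periodogram regression

The estimator of Geweke and Porter-Hudak (1983) can fail completely in our classes. Take $s=0$, $A=0$ and $\sigma=\tau=1$. Place one spike of height $(L-1)^{1/\alpha}$ at an independent uniform time in $\{1,\dots,L-1\}$. This model belongs to $\mathcal M_2(\alpha,1)$.

At $\lambda_k=2\pi k/L$, the spike contributes modulus $(L-1)^{1/\alpha}|1-e^{i\lambda_k}|$ to the Fourier transform of the returns. By (10) below, the contribution of $X$ has second moment at most $CL\lambda_k^{1-2H}$. The expected squared ratios of the second contribution to the first sum over $1\le k\le L/2$ to $O(L^{2+2H-2/\alpha})$.

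If $\alpha<1/(1+H)$, the periodogram is therefore proportional to $|1-e^{i\lambda_k}|^2(1+o_P(1))$, uniformly in $k$. The resulting estimate of $H$ tends to $-1/2$ for every choice of bandwidth, whereas $\hat H$ converges to $H$ at a polynomial rate.

## 4. Minimax analysis

We now construct two markets that are hard to distinguish. Joining two spectra at a crossover frequency is an idea of Giraitis et al. (1997). Hiding a change of variance behind sparse contamination is known for independent observations (Cai and Jin 2010, Comminges et al. 2021). Here the change must be hidden on all short time scales at once, without losing a logarithmic factor.

We use the standard inequalities between total variation, Hellinger, $\chi^2$ and Kullback–Leibler (KL) divergences (Tsybakov 2009, Chapter 2).

Put $\gamma=\min(aH_-,1-H_+)/4$. Let $H_1=H_0+\delta$, where $\delta>0$ is below a small constant and one of $H_0,H_1$ lies in $[H_-,H_+]$. For real $j\in[1,m]$ and $w>0$, define
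$$F_i(\lambda)=w^2j|j\lambda|^{-1-2H_i},\qquad\lambda\in\mathbb R .$$
A centered Gaussian process has *spectrum* $F$ if its increments have variances $\int|e^{it\lambda}-e^{it'\lambda}|^2F(\lambda)d\lambda$. Thus $F_i$ is the spectrum of $\sigma_iB_{H_i}$, where $\sigma_i^2k_{H_i}j^{2H_i}=w^2$.

Take a smooth even $\chi\ge0$, supported in $2\le|\lambda|\le8$, with $\sum_{l\in\mathbb Z}\chi^2(2^{-l}\lambda)=1$ for $\lambda\neq0$. Put
$$\omega(\lambda)=\sum_{l\ge0}\chi^2(2^{-l}\lambda),\qquad F_*(\lambda)=F_1(\lambda)+\big(F_0(\lambda)-F_1(\lambda)\big)\omega(j\lambda).$$
Then $F_*=F_0$ for $|\lambda|\ge4/j$. We will show that spikes conceal the difference between $F_1$ and $F_*$, and that the record is too short to separate $F_*$ from $F_0$.

### 4.1 Short time scales

Let $g_v$ denote the $N(0,v)$ density.

**Lemma 2.** *Let $\alpha<2$, $\eta>0$ and $0<\beta\le1/4$, and let $n\ge1$ be an integer. There are symmetric variables $\theta^0,\theta^1$, independent of $\xi\sim N(0,1)$, such that*
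$${\bf E}|\theta^i|^\alpha\le\eta4^n/\beta$$
*and the squared Hellinger distance between $\xi+\theta^1$ and $\sqrt{1+\eta}\,\xi+\theta^0$ is at most $C\eta^2(2\beta)^{2n}$.*

*Proof.* If $\eta\ge\beta/n$, take $\theta^1\sim N(0,\eta)$ and $\theta^0=0$. The two laws coincide, and $\eta^{\alpha/2}\le\eta n/\beta$.

Otherwise put $x=\eta n/\beta<1$. Let $\ell_0,\dots,\ell_n$ be the Lagrange weights for interpolation at $\eta$ from the nodes $i\beta/n$. They satisfy
$$\sum_i\ell_i=1,\qquad\ell_0=\prod_{k=1}^n(1-x/k)>0,\qquad|\ell_i|\le x\binom ni\quad(i\ge1).$$
Put $S=\sum\ell_i^+=1+\sum\ell_i^-$. Let $V$ equal $i\beta/n$ with probability $\ell_i^+/S$. Let $V'$ equal $\eta$ with probability $1/S$, and $i\beta/n$ with probability $\ell_i^-/S$. Since $\ell_0>0$, we have $V'\ge\eta$.

Take $\theta^1$ and $\theta^0$ conditionally centered normal, with variances $V$ and $V'-\eta$. These variances are at most one and are nonzero with probability at most $x2^n$. This gives the moment bound.

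The two densities being compared differ by $E/S$, where
$$E=g_{1+\eta}-\sum_i\ell_i\,g_{1+i\beta/n}.$$
One of them is at least $g_{1+\eta}/S\ge g_1/(2S)$. Hence the squared Hellinger distance is at most $2\|E\|^2$, in the norm of $L^2(1/g_1)$.

In this space $v\mapsto g_{1+v}$ is analytic for complex $|v|<1$, and a Gaussian integral gives $\|g_{1+v}\|^2=(1-|v|^2)^{-1/2}$. The interpolation remainder formula and Cauchy's estimate on circles of radius $1/2$ yield
$$\|E\|\le\eta\beta^n\sup_{0\le v\le\beta}\frac{\|\partial_v^{n+1}g_{1+v}\|}{(n+1)!}\le C\eta(2\beta)^n. \qquad ∎$$

Let $\mathcal T=\{0,\dots,m\}\cup\{p,\dots,L\}$.

**Lemma 3.** *There are processes $X^1,X^*$ with spectra $F_1,F_*$, and spikes $Z^1,Z^0$, such that:*

*1° ${\bf E}|Z^i_t|^\alpha\le Cw^\alpha\delta^{\alpha/a}$ for all $t$;*

*2° $Z^0$ is independent of $X^*$, and for $\kappa=2$ also $Z^1$ is independent of $X^1$;*

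*3° on $\mathcal T$, the laws of $X^1+Z^1$ and $X^*+Z^0$ are within total variation $C(\delta^2m/j+\delta)^{1/2}$.*

*If $\kappa=1$ or $\alpha\ge2$, then $Z^0=0$ and the laws in 3° coincide.*

*Proof.* Set the spikes to zero outside $\mathcal T$. Measure time in units of $j$ and prices in units of $w$. Then $F_i=|\lambda|^{-1-2H_i}$, and $\mathcal T$ lies in two intervals of length $m/j$. For $l\ge0$ put
$$\eta_l=2^{2\delta(l+3)}-1\le C\delta2^{\gamma l},\qquad P_l(\lambda)=F_1(\lambda)\chi^2(2^{-l}\lambda)\frac{|\lambda|^{2\delta}-1}{\eta_l}.$$
On the support of $P_l$ the last fraction lies in $[c,1]$. Its derivatives with respect to $2^{-l}\lambda$ are bounded uniformly in $l$ and $\delta$. In particular,
$$F^\circ:=F_1-\sum_lP_l\ge0,\qquad F_*=F^\circ+\sum_l(1+\eta_l)P_l .$$

For $k\in\mathbb Z$ let $t_{lk}=\pi k2^{-l-3}$ and
$$\phi_{lk}(t)=2^{-(l+4)/2}\int\sqrt{P_l(\lambda)}\,e^{i\lambda(t-t_{lk})}d\lambda .$$
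These functions are real. Parseval's identity on $[-2^{l+3},2^{l+3}]$ gives
$$\sum_k\phi_{lk}(t)\phi_{lk}(t')=\int P_l(\lambda)e^{i\lambda(t-t')}d\lambda .$$
Integration by parts gives, for every $N$,
$$|\phi_{lk}(t)|\le C_N2^{-lH_1}(1+2^l|t-t_{lk}|)^{-N}. \tag{7}$$
Since $2\gamma\le aH_1/2$, it follows that
$$\sup_t\sum_{l,k}2^{2\gamma l}|\phi_{lk}(t)|^\nu\le C\qquad(a\le\nu\le2). \tag{8}$$

Let $X^\circ$ have spectrum $F^\circ$. Take an array $(\xi_{lk})$ of independent $N(0,1)$ variables and an array $(\xi'_{lk})$ of independent $N(0,1+\eta_l)$ variables, both independent of $X^\circ$. We may set
$$X^1=X^\circ+\sum\xi_{lk}\phi_{lk},\qquad X^*=X^\circ+\sum\xi'_{lk}\phi_{lk},\qquad Z^i=\sum\theta^i_{lk}\phi_{lk}.$$
The coefficients are chosen independently across $(l,k)$. In the first three cases below, $\theta^0=0$ and $\xi+\theta^1$ has exactly the law of $\xi'$.

*Case $\kappa=2$, $\alpha\ge2$.* Take $\theta^1_{lk}\sim N(0,\eta_l)$ independent of $\xi_{lk}$. By (8), $Z_t^1$ is Gaussian with variance at most $C\delta$.

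*Case $\kappa=1$, $\alpha\ge1$.* Take $\theta^1_{lk}=(\sqrt{1+\eta_l}-1)\xi_{lk}$. By (8), $Z^1_t$ is Gaussian with variance at most $C\delta^2$.

*Case $\kappa=1$, $\alpha<1$.* Couple $\xi_{lk}$ and $\xi'_{lk}$ maximally and put $\theta^1_{lk}=\xi'_{lk}-\xi_{lk}$. Then
$${\bf E}|\theta^1_{lk}|^\alpha\le\int|x|^\alpha|g_{1+\eta_l}(x)-g_1(x)|\,dx\le C\eta_l .$$
Subadditivity and (8) give ${\bf E}|Z^1_t|^\alpha\le C\delta$.

*Case $\kappa=2$, $\alpha<2$.* Call $(l,k)$ near if $t_{lk}$ is within $1/\delta$ of one of the two intervals. At level $l$ there are at most $C2^l(m/j+1/\delta)$ near indices. For them use Lemma 2 with
$$\eta=\eta_l,\qquad n=\lfloor\gamma l/2\rfloor+1,\qquad2\beta=16^{-1/\gamma}.$$
This gives ${\bf E}|\theta^i_{lk}|^\alpha\le C\delta2^{2\gamma l}$ and squared Hellinger distance at most $C\delta^22^{(2\gamma-4)l}$.

For the other indices take $\theta^1_{lk}\sim N(0,\eta_l)$ independent of $\xi_{lk}$, and $\theta^0_{lk}=0$, so that the distance is zero. Squared Hellinger distance is subadditive over independent coordinates. Summing over $(l,k)$ proves 3°.

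The summands of $Z_t^i$ are independent and symmetric. Conditioning on their absolute values and applying Jensen's inequality gives
$${\bf E}|Z_t^i|^\alpha\le\sum_{l,k}{\bf E}|\theta^i_{lk}|^\alpha|\phi_{lk}(t)|^\alpha .$$
Near indices contribute at most $C\delta$ by (8). For $t\in\mathcal T$, the others contribute at most $C\delta$ by (7) with $N\alpha\ge2$. This proves 1°. ∎

### 4.2 Long time scales

For a price series $Y$, let $U(Y)$ be the vector of seasonally differenced returns,
$$U_t=(Y_{t+p}-Y_{t+p-1})-(Y_t-Y_{t-1}),\qquad t=1,\dots,m .$$
It depends only on the prices in $\mathcal T$. Let ${\bf Q}_F$ be its law for a Gaussian process with spectrum $F$.

**Lemma 4.** *Uniformly in $p$,*
$${\rm KL}({\bf Q}_{F_*}\|{\bf Q}_{F_0})\le C\delta^2m/j\qquad(2\le j\le m).$$
*For $1\le j<2$ the same bound holds with $F_1$ in place of $F_*$.*

*Proof.* Let $f_0\asymp\sigma_0^2|\lambda|^{1-2H_0}$ be the spectral density of returns under $F_0$, and write the other density as $f_0(1+h)$. We claim that
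$$h\ge-\tfrac12,\qquad|h(\lambda)|\le C\delta|j\lambda|^{-\gamma}\,{\bf 1}\{|\lambda|\le8/j\}. \tag{9}$$
For $j\ge2$, $h$ is a weighted average of $F_*/F_0-1$ over the points $\lambda+2\pi n$. This function equals $(1-\omega(j\lambda))(|j\lambda|^{-2\delta}-1)$, so only $n=0$ contributes and (9) follows. For $j<2$ we average $|j(\lambda+2\pi n)|^{-2\delta}-1$ instead. The terms with $n\ne0$ contribute at most
$$C\delta\sum_{n\ne0}|n|^{-1-2H_0}\log(2+|n|)\le C\delta,$$
and (9) follows again.

Linear combinations of the $U_t$ correspond to polynomials $R(z)=(z^p-1)Q(z)$ with $\deg Q<m$. Let $R_1,\dots,R_m$ be an orthonormal basis of this space in $L^2(f_0)$, with $z=e^{i\lambda}$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of the matrix $(\int R_k\bar R_lhf_0)_{k,l}$. They are at least $-1/2$, so Bessel's inequality gives
$${\rm KL}=\frac12\sum_k\big(\mu_k-\log(1+\mu_k)\big)\le\sum_k\mu_k^2\le\int h^2f_0\sum_k|R_k|^2 .$$
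The last sum is the supremum of $|R(e^{i\lambda})|^2$ over polynomials $R$ of unit norm in our space.

To bound it, let $d_n(x)=\sum_{k=0}^{n-1}e^{ikx}$. For $\nu$ in a compact subset of $(-1,1)$,
$$\int_{-\pi}^\pi|d_n(\lambda-x)|^2|x|^\nu dx\le Cn(|\lambda|+1/n)^\nu. \tag{10}$$
This follows from $|d_n(x)|\le Cn/(1+n|x|)$, with distance measured on the circle. For $\nu\ge0$ use $|x|^\nu\le|\lambda|^\nu+|x-\lambda|^\nu$. For $\nu<0$ split the integral at $|x|=(|\lambda|+1/n)/2$.

Convolution with $d_n/2\pi$ reproduces any polynomial $P$ of degree below $n$. The Cauchy–Schwarz inequality and (10) therefore give
$$|P(e^{i\lambda})|^2\le C\sigma_0^{-2}n(|\lambda|+1/n)^{2H_0-1}\|P\|^2_{L^2(f_0)}. \tag{11}$$

If $p\le m$, apply (11) to $R$ with $n=2m$. If $p>m$, then $-Q$ is a Fourier partial sum of $R$. Partial sum operators are uniformly bounded on $L^2(|\lambda|^\nu)$ for $\nu$ in compact subsets of $(-1,1)$ (Hunt et al. 1973). Hence $\|Q\|\le C\|R\|$, and we apply (11) to $Q$ and use $|R|\le2|Q|$.

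In both cases, substituting $x=j\lambda$ and using $j\le m$ yields
$${\rm KL}\le C\delta^2\frac mj\int_0^8x^{-2\gamma}(1+1/x)^{\max(2H_0-1,0)}dx .$$
The integral is bounded, by the choice of $\gamma$. ∎

### 4.3 The lower bound

*Proof of Theorem 1(ii).* Take $j=mr^2\in[1,m]$ and $\delta=c_0r$, with $c_0$ small. Let either $(H_0,\sigma_0)$ or $(H_1,\sigma_1)$ be the given pair $(H,\sigma)$. This determines $w\asymp\sigma j^H$ and the other pair $(H',\sigma')$.

If $r<1$, then $\vartheta\le r$, which means $(\tau/\sigma j^H)^a\le r$. Since $\sigma'j^{H'}\asymp\sigma j^H$,
$$(\vartheta')^{1+2aH'}=(\tau/\sigma'j^{H'})^ar^{2aH'}\le Cr^{1+2aH'}.$$
So the other rate is at most $Cr$. This is trivially true if $r=1$.

If $j<2$, use the spectra $F_0,F_1$ without spikes. If $j\ge2$, then $r\le\vartheta$, that is, $r\le(\tau/\sigma j^H)^a$. The spikes of Lemma 3 then satisfy
$${\bf E}|Z_t^i|^\alpha\le C(\sigma j^H)^\alpha(c_0r)^{\alpha/a}\le\tau^\alpha .$$
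In this case use $X^1+Z^1$ and $X^0+Z^0$, where $X^0$ has spectrum $F_0$ and is independent of $Z^0$.

Adding an independent process does not increase total variation. By Lemmas 3 and 4 and Pinsker's inequality, the two laws of $U$ are in either case within total variation
$$C(c_0^2+c_0)^{1/2}\le1/10 .$$

It remains to show that $U$ contains all the usable information. Draw $s_0$ and the first $p$ increments of $s$ independently from $N(0,B^2)$, and extend the increments periodically. This gives a linear trend plus a $p$-periodic sequence. The data are equivalent to $U$ together with $Y_0$ and the first $p$ returns. As $B\to\infty$, their law differs from $N(0,B^2I)\otimes{\rm Law}(U)$ by $o(1)$ in total variation.

Averaged over $s$, the two probabilities of missing the true exponent by at least $\delta/2$ therefore sum to at least $9/10-o(1)$. One of them is at least $2/5$ for some deterministic $s$. ∎

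Choosing $H_1=1/2$ shows that, in the worst case, no test can reliably distinguish a spiky random walk from an anti-persistent market with $H=1/2-cr$.

### 4.4 The cost of unknown spike size

The iterated logarithm in Theorem 2 cannot be removed in general. Carpentier and Kim (2015) found the same phenomenon, by a similar argument, for tail index estimation.

**Theorem 4.** *Let $\kappa=1$ or $\alpha\ge2$, and fix $H$. For all large $m$ and every estimator not given $\tau$, there are a value of $\tau$ and a model in $\mathcal M_\kappa(\alpha,\tau)$, with exponent $H+o(1)$, in which the error is at least*
$$c\,r\,(\log\log m)^{aH/(1+2aH)}$$
*with probability at least $1/2$.*

*Proof.* Let $\delta_1,\dots,\delta_M$ be the powers of $1/4$ in $[m^{-1/3},m^{-1/4}]$, so that $M\asymp\log m$. Keep $F_0$ equal to the spectrum of $B_H$. Apply Lemma 3 with $\delta=\delta_\nu$ and
$$j_\nu=\frac{m\delta_\nu^2}{c_0\log M}.$$
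This gives models with exponents $H+\delta_\nu$ and spike sizes $\tau_\nu=Cw_\nu\delta_\nu^{1/a}$. Substitution shows that their rates satisfy
$$r_\nu\asymp\delta_\nu(\log M)^{-aH/(1+2aH)}.$$

By Lemma 4, each law of $U$ is within KL divergence $Cc_0\log M$ of the same law ${\bf Q}_{F_0}$. For small $c_0$, Fano's inequality shows that the average probability of identifying $\nu$ from $U$ is below $1/3$. An error smaller than $\delta_\nu/3$ would identify $\nu$. The reduction to $U$ from Section 4.3 completes the proof. ∎

## 5. Conclusions

Anti-persistence of the base price can be separated from an arbitrary seasonal profile and from heavy-tailed spikes with arbitrary serial dependence, even when only two long cycles are observed. The best attainable error is of order $r$. It stops improving with additional moments at $\alpha=2$ for independent spikes and at $\alpha=1$ for spikes that react to the price.

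The results assume a Gaussian base price with stationary increments, and the constants have not been optimized. The least favourable spikes cluster on many time scales, so a correctly specified model of short-lived spikes may permit faster rates. Whether the California and Entergy findings survive the test of Section 3.4 remains an empirical question.

## References

Achard, S., Coeurjolly, J.-F. (2010) Discrete variations of the fractional Brownian motion in the presence of outliers and an additive noise. Statistics Surveys 4: 117-147.

Bennedsen, M. (2017) A rough multi-factor model of electricity spot prices. Energy Economics 63: 301-313.

Boucheron, S., Lugosi, G., Massart, P. (2013) Concentration Inequalities. Oxford University Press, Oxford.

Cai, T.T., Jin, J. (2010) Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. Ann. Statist. 38: 100-145.

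Carpentier, A., Kim, A.K.H. (2015) Adaptive and minimax optimal estimation of the tail coefficient. Statistica Sinica 25: 1133-1144.

Chatterjee, S. (2009) Fluctuations of eigenvalues and second order Poincaré inequalities. Probab. Theory Related Fields 143: 1-40.

Coeurjolly, J.-F. (2008) Hurst exponent estimation of locally self-similar Gaussian processes using sample quantiles. Ann. Statist. 36: 1404-1434.

Comminges, L., Collier, O., Ndaoud, M., Tsybakov, A.B. (2021) Adaptive robust estimation in sparse vector model. Ann. Statist. 49: 1347-1377.

Geweke, J., Porter-Hudak, S. (1983) The estimation and application of long memory time series models. J. Time Series Analysis 4: 221-238.

Giraitis, L., Robinson, P.M., Samarov, A. (1997) Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. J. Time Series Analysis 18: 49-60.

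Gloter, A., Hoffmann, M. (2007) Estimation of the Hurst parameter from discrete noisy data. Ann. Statist. 35: 1947-1974.

Goldenshluger, A., Nemirovski, A. (1997) On spatially adaptive estimation of nonparametric regression. Math. Methods Statist. 6: 135-170.

Hunt, R., Muckenhoupt, B., Wheeden, R. (1973) Weighted norm inequalities for the conjugate function and Hilbert transform. Trans. Amer. Math. Soc. 176: 227-251.

Hurvich, C.M., Moulines, E., Soulier, P. (2005) Estimating long memory in volatility. Econometrica 73: 1283-1328.

Istas, J., Lang, G. (1997) Quadratic variations and estimation of the local Hölder index of a Gaussian process. Ann. Inst. H. Poincaré Probab. Statist. 33: 407-436.

Lakmini, V., Vidakovic, B. (2026) LEAF: Calibrated and robust wavelet estimation of the Hurst exponent. arXiv: 2611.28538.

Lepski, O.V. (1990) On a problem of adaptive estimation in Gaussian white noise. Theory Probab. Appl. 35: 454-466.

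Sun, Y., Phillips, P.C.B. (2003) Nonlinear log-periodogram regression for perturbed fractional processes. J. Econometrics 115: 355-389.

Szymanski, G. (2022) Optimal estimation of the rough Hurst parameter in additive noise. arXiv: 2205.13035.

Szymanski, G., Takabatake, T. (2023) Asymptotic efficiency for fractional Brownian motion with general noise. arXiv: 2311.18669.

Tsybakov, A.B. (2009) Introduction to Nonparametric Estimation. Springer, New York.

Weron, R. (2001) Measuring long-range dependence in electricity prices. arXiv: cond-mat/0103621.
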